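\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\title{\textbf{Sharp resonance conditions for isochronous oscillators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small\noindent
\textbf{Abstract.} Ortega and Rojas gave a condition on a periodic forcing under which all motions of an isochronous oscillator are unbounded, provided that the potential $V$ has a bounded second derivative. We show that this hypothesis can be weakened to $V''=O(|x|^{1/2})$ and that it cannot be removed. The growth rate is optimal when the forcing period is a proper multiple of the natural one. When the two periods agree, a normalized form of the condition is necessary and sufficient for stable resonance, with no restriction on the isochronous potential. We also characterize stable resonance for all multiples of the period.
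\end{quotation}

\section{Introduction}

Suppose that the nonconstant solutions of
\begin{equation}\label{aut}
\ddot x+V'(x)=0
\end{equation}
turn around the equilibrium $x=0$ with a common minimal period $2\pi/N$, where $N\ge1$ is an integer. A question of Roussarie, recorded in \cite{OR}, asks which $2\pi$-periodic functions $p$ make every solution of
\begin{equation}\label{per}
\ddot x+V'(x)=\epsilon p(t)
\end{equation}
unbounded for small $\epsilon\ne0$. For the harmonic oscillator they are those with $\int_0^{2\pi}p(t)e^{iNt}dt\neq0$. Nonlinear examples were found in \cite{O02,BFS}. The asymmetric oscillator has a theory of its own, see \cite{Dancer,AO,Liu} and the recent paper \cite{LL}.

The general answer closest to ours is due to Ortega and Rojas \cite{OR}. Let $\varphi(t,r)$ solve \eqref{aut} with $x(0)=r\ge0$, $\dot x(0)=0$, and let $\psi(t,r)$ solve $\ddot y+V''(\varphi(t,r))y=0$ with $y(0)=1$, $\dot y(0)=i$. They introduced the function
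\[
\Phi_p(\theta,r)=\frac1{2\pi}\int_0^{2\pi}p(t-\theta)\psi(t,r)\,dt
\]
and the condition
\begin{equation}\label{rc}
\inf_{\theta,r}|\Phi_p(\theta,r)|>0 .
\end{equation}
Their main theorem says that \eqref{rc} produces resonance if $V''$ is bounded on $\R$. By a separate argument they reached the same conclusion for one singular potential, that of Pinney's equation. Later Rojas \cite{Rojas} treated bounded period annuli, obtaining escape from a compact set when $\epsilon$ is small depending on that set.

It is natural to expect that \eqref{rc} is sufficient for every isochronous potential. We prove that this is false for each $N$, and we find the conditions that replace it. The explanation lies in the time that a forced motion of large amplitude needs to complete $N$ turns. Up to a linear term, it differs from $2\pi$ by an alternating sum of the semi-periods of \eqref{aut} at $2N$ nearby amplitudes. If $N=1$ this sum is a first difference, and the mean value theorem converts it into a derivative, however irregular $V''$ may be. If $N\ge2$ it contains second differences, which the variational equation does not detect.

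From \cite{OR} we take the function $\Phi_p$, the treatment of bounded amplitudes, and the plan of excluding periodic solutions and then applying Massera's theorem. The coordinates that we use are due to Urabe \cite{Urabe}, and their polar form appears in \cite{ORb,Rojas}. The main theorem of \cite{OR} is not used. Its proof lets $V''(X_n+y_n)-V''(X_n)$ tend to zero for small $y_n$ and possibly unbounded $X_n$, a step which is clear when $V''$ is uniformly continuous. Our argument avoids this step.

Section~\ref{s2} contains the statements. Sections~\ref{s3} and~\ref{s4} describe the free and the forced motions. The resonance theorems are proved in Section~\ref{s5} and the counterexamples are built in Section~\ref{s6}.

\section{Statement of the main results}\label{s2}

Throughout the paper $\mathcal J$ is an open interval containing $0$ and $V\in C^2(\mathcal J)$ satisfies $V(0)=0$, $xV'(x)>0$ for $x\ne0$, and $V\to+\infty$ at both ends of $\mathcal J$. All nonconstant solutions of \eqref{aut} have minimal period $2\pi/N$. Singular potentials are thus allowed. Forcings belong to $L^1(\T)$, $\T=\R/2\pi\Z$.

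We call \eqref{per} \emph{resonant} if $\frac12\dot x^2+V(x)\to\infty$ as $|t|\to\infty$ along every solution. In that case $|x|+|\dot x|$ is unbounded in the past and in the future. We call $p$ \emph{stably resonant} if there is $\delta>0$ such that $\ddot x+V'(x)=\epsilon q(t)$ is resonant whenever $\|q-p\|_1<\delta$ and $0<|\epsilon|<\delta$.

The normalized version of \eqref{rc} is
\begin{equation}\label{nc}
\inf_{\theta,r}\left(\frac{|\re\Phi_p(\theta,r)|}{\|\re\psi(\cdot,r)\|_\infty}+\frac{|\im\Phi_p(\theta,r)|}{\|\im\psi(\cdot,r)\|_\infty}\right)>0 .
\end{equation}
It is equivalent to \eqref{rc} if $\psi$ is bounded (Lemma~\ref{psi}), and so whenever $V''$ is bounded.

Let $X_\rho$ be the solution of \eqref{aut} with $X_\rho(0)=0$, $\dot X_\rho(0)=\rho>0$, and let $T(\rho)$ be its first positive zero. For $N\ge2$ we shall need a uniform version of smoothness in the sense of Zygmund \cite{Zyg}:
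\begin{equation}\tag{Z}\label{Z}
\lim_{h\to0^+}\ \sup_{\rho\ge1}\ \frac\rho h\,\bigl|T(\rho+h)+T(\rho-h)-2T(\rho)\bigr|=0 .
\end{equation}

\begin{thmx}\label{A}
If $N=1$, then $p$ is stably resonant if and only if \eqref{nc} holds. If $N\ge2$, condition \eqref{nc} is necessary for stable resonance, and it is sufficient when \eqref{Z} holds.
\end{thmx}

The next result concerns the original condition.

\begin{thmx}\label{B}
Let $p$ satisfy \eqref{rc}. Then \eqref{per} is resonant for small $\epsilon\neq0$ in each of the following cases:
\begin{enumerate}[$(a)$]
\item $V''(x)\le C(1+|x|)^{1/2}$ for some constant $C$;
\item $V''$ is bounded above, or bounded below, or bounded on one component of $\mathcal J\setminus\{0\}$.
\end{enumerate}
In case $(b)$ the forcing $p$ is stably resonant.
\end{thmx}

Case $(b)$ includes every convex isochronous potential, singular or not. It contains both the main theorem of \cite{OR} and their theorem on Pinney's equation. Some hypothesis on $V$ is unavoidable.

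\begin{thmx}\label{C}
In each of the following cases there are an isochronous potential $V\in C^\infty(\R)$ and a forcing $p\in C^\infty(\T)$ satisfying \eqref{rc} such that \eqref{per} has a $2\pi$-periodic solution for a sequence of values $0\ne\epsilon_n\to0$.
\begin{enumerate}[$(a)$]
\item $N\ge2$ and $V''(x)=O(\omega(|x|)|x|^{1/2})$ as $|x|\to\infty$, where $\omega$ is any prescribed function tending to $+\infty$. Here $\psi$ is bounded, so \eqref{nc} holds as well.
\item $N=1$ and $p(t)=\cos t$.
\end{enumerate}
\end{thmx}

Part $(a)$ shows that the rate in Theorem~\ref{B} is optimal for $N\ge2$. Part $(b)$ shows that the normalization in Theorem~\ref{A} is needed. The first part comes from the following converse, which identifies \eqref{Z} as the exact hypothesis when $\psi$ is bounded.

\begin{prop}\label{necZ}
Assume that $N\ge2$, that $\psi$ is bounded and that some forcing satisfies \eqref{rc}. If \eqref{Z} fails, there is $p\in C^\infty(\T)$ satisfying \eqref{rc} for which \eqref{per} has $2\pi$-periodic solutions for arbitrarily small $\epsilon>0$.
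\end{prop}

Without \eqref{Z} there is still a criterion in terms of the free motions, but it is not linear. Put $v_\rho=\dot X_\rho/\rho$. This function vanishes at the instants $t_j=\frac12T(\rho)+(j-1)\pi/N$. On each interval $(t_j,t_{j+1})$ define
\[
K_\rho(t)=v_\rho(t)\int_{t_*}^t v_\rho(t')^{-2}\,dt',
\]
where $t_*$ is the zero of $X_\rho$ in that interval. Let $\Lambda_p(s,\rho)=(c_1,\dots,c_{2N},F,G)$, with
\[
c_j=\int_0^{t_j}p(s+t)v_\rho(t)\,dt,\qquad F=\int_0^{2\pi}p(s+t)v_\rho(t)\,dt,\qquad G=\int_0^{2\pi}p(s+t)K_\rho(t)\,dt,
\]
and consider the set
\[
\Sigma_{\epsilon,\rho}=\Bigl\{(c,F,G)\in\R^{2N+2}:\ F=0,\ \ \rho\sum_{j=1}^{2N}(-1)^{j-1}T(\rho+\epsilon c_j)+\epsilon G=0\Bigr\}.
\]

\begin{thmx}\label{D}
For arbitrary $V$ and $N$, the forcing $p$ is stably resonant if and only if $\Phi_p$ has no zeros and
\[
\liminf_{\rho\to\infty,\ \epsilon\to0}\ \min_s\ \operatorname{dist}\bigl(\Lambda_p(s,\rho),\Sigma_{\epsilon,\rho}\bigr)>0 .
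\]
\end{thmx}

We do not classify the forcings that are resonant without being stably so. Nor do we determine the optimal growth of $V''$ in Theorem~\ref{B} when $N=1$.

\section{Free motions in Urabe's coordinates}\label{s3}

Let $u=\sign(x)\sqrt{2V(x)}\in\R$ and regard $m=dx/du$ as a function of $u$. Urabe's theorem \cite{Urabe,ORb} states that $V''(0)=N^2$ and that $m$ is positive, continuous, of class $C^1$ away from $0$, and satisfies
\begin{equation}\label{urabe}
m(u)+m(-u)=2/N .
\end{equation}
Conversely, a smooth positive $m$ satisfying \eqref{urabe} defines a smooth isochronous potential, with $\mathcal J=\R$ if $\inf m>0$. We have $0<m<2/N$, $V'(x)=u/m(u)$ and
\begin{equation}\label{k}
k(u):=um'(u)=m(u)-m(u)^3V''(x).
\end{equation}
The function $k$ is continuous, and it is odd by \eqref{urabe}. In the polar coordinates $u=\rho\cos\alpha$, $\dot x=-\rho\sin\alpha$, the energy is $\rho^2/2$ and \eqref{per} becomes
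\begin{equation}\label{polar}
\dot\rho=-\epsilon p\sin\alpha,\qquad \dot\alpha=\frac1{m(\rho\cos\alpha)}-\frac{\epsilon p\cos\alpha}{\rho}.
\end{equation}
The angle $A_\rho(t)$ of $X_\rho$ is given by $t=\int_{-\pi/2}^{A_\rho(t)}m(\rho\cos\vartheta)\,d\vartheta$, and $v_\rho=-\sin A_\rho$. Since $\dot A_\rho\ge N/2$,
\begin{equation}\label{meas}
\operatorname{meas}\{t\in[0,2\pi]:|v_\rho(t)|<\delta\}\le C\delta .
\end{equation}
Moreover
\[
T(\rho)=2\int_0^{\pi/2}m(\rho\cos\vartheta)\,d\vartheta,\qquad
\beta(\rho):=\frac{\rho T'(\rho)}2=\int_0^{\pi/2}k(\rho\cos\vartheta)\,d\vartheta .
\]
Finally $K_\rho(t)=K(A_\rho(t),\rho)$, where $K$ is even and $2\pi$-periodic in $\alpha$ and, for $0<\alpha<\pi$,
\begin{equation}\label{K}
K(\alpha,\rho)=\rho|\dot x|\int_0^x\frac{dz}{(\rho^2-2V(z))^{3/2}}=\sin\alpha\int_\alpha^{\pi/2}\frac{m(\rho\cos\vartheta)}{\sin^2\vartheta}\,d\vartheta .
\end{equation}
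In particular $|K|\le 2/N$ for every potential.

\begin{lema}\label{dil}
If $g$ is continuous, $0<\rho\le\rho'\le2\rho$ and $I$ is an interval of length at most $2\pi$, then
\[
\Bigl|\int_I\bigl[g(\rho'\cos\vartheta)-g(\rho\cos\vartheta)\bigr]d\vartheta\Bigr|\le C\sqrt{\rho'/\rho-1}\ \max_{|u|\le\rho'}|g(u)| .
\]
\end{lema}

\begin{proof}
It suffices to take $I\subset[0,\pi/2]$, $\rho=1$ and $\rho'=1+h$. In the variable $u$ the two terms are the integrals of $g$ against the kernels $(\rho'^2-u^2)^{-1/2}$ on $\rho'\cos I$ and $(1-u^2)^{-1/2}$ on $\cos I$. The endpoints of these intervals differ by at most $h$, and each kernel has mass $O(\sqrt h)$ on an interval of length $h$. The difference of the kernels is of constant sign on $(0,1)$, with total mass $\arccos(1/\rho')=O(\sqrt h)$.
\end{proof}

Integrating by parts in \eqref{K} and using the lemma, we see that $K$ is uniformly continuous in $(\alpha,\log\rho)$ on each set $|\sin\alpha|\ge\delta>0$.

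\begin{lema}\label{psi}
Let $w_\rho=\beta(\rho)|v_\rho|+K_\rho$ and $\rho=\sqrt{2V(r)}>0$. Then
\[
\psi\bigl(t-\tfrac12T(\rho),r\bigr)=\frac{w_\rho(t)}{m(\rho)}-i\,m(\rho)v_\rho(t),\qquad
\max\{|\beta(\rho)|,1/N\}\le\|w_\rho\|_\infty\le|\beta(\rho)|+2/N .
\]
If $\psi$ is bounded, then $\beta$ is bounded, $\inf_{\rho>0}m(\rho)>0$, and \eqref{rc} is equivalent to \eqref{nc}.
\end{lema}

\begin{proof}
We have $\psi=\partial_r\varphi-i\dot\varphi/V'(r)$, $dr/d\rho=m(\rho)$ and $V'(r)=\rho/m(\rho)$. For $0<t<\pi/N$,
\[
t=\tfrac12T(\rho)-\int_0^{\varphi}(\rho^2-2V(z))^{-1/2}dz .
\]
Differentiation in $\rho$ gives $\partial_\rho\varphi=\beta|\dot\varphi|/\rho+K$. Both sides are even and $2\pi/N$-periodic in $t$, so the formula for $\psi$ follows. The function $w_\rho$ equals $\beta(\rho)$ at the zeros of $X_\rho$, and it equals $m(\rho)$ and $-m(-\rho)$ at the turning points. With \eqref{urabe} this gives the bounds.

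If $\psi$ is bounded, so are $\beta/m$ and $1/m$ on $(0,\infty)$. Then both denominators in \eqref{nc} lie between positive constants.
\end{proof}

\begin{lema}\label{mlow}
If some $p$ satisfies \eqref{rc}, then $\inf_{\rho>0}m(\rho)>0$.
\end{lema}

\begin{proof}
Let $x(t;z)$ be the solution of \eqref{aut} with initial condition $z$. Since $\Phi_p$ has no zeros, the $C^1$ function $z\mapsto\int_0^{2\pi}p(t)x(t;z)dt$ has no critical points. Its maximum and minimum on the region enclosed by the orbit of $(r,0)$ are therefore attained on that orbit. At those points its derivative in $r$, which is $2\pi\re\Phi_p$, is nonnegative and nonpositive respectively. Hence $\re\Phi_p(\theta,r)=0$ for some $\theta$, and there $2\pi|\Phi_p|\le m(\rho)\|p\|_1$.
\end{proof}

\begin{lema}\label{lim}
Every sequence $R_n\to\infty$ has a subsequence along which the instants $t_j$ converge and $v_{R_n}\to v$, $K_{R_n}\to K_*$ almost everywhere. On each limit interval $(t_j,t_{j+1})$ we have $(-1)^jv>0$ almost everywhere, and $K_*/v$ is not constant.
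\end{lema}

\begin{proof}
Apply Helly's theorem to the increasing functions $A_{R_n}$. By \eqref{meas}, $v\ne0$ almost everywhere. On each interval $(t_j,t_{j+1})$ the quotient $K_\rho/v_\rho$ has derivative $v_\rho^{-2}\ge1$ and is bounded by $2/(N|v_\rho|)$. Apply Helly's theorem again.
\end{proof}

Along such a subsequence $\Lambda_p(s,R_n)$ converges to the vector $\Lambda^*_p(s)$ defined with $v$, $K_*$ and the limit instants. The convergence is uniform in $s$ and for $p$ in compact subsets of $L^1(\T)$.

\section{Forced motions of large amplitude}\label{s4}

Fix a compact set $\mathcal P\subset L^1(\T)$ and a constant $C_0$. Let $x$ be the solution of \eqref{per} with
\[
p\in\mathcal P,\qquad x(s)=0,\qquad \dot x(s)=R',\qquad |R'-R|\le C_0|\epsilon| .
\]
Take $\alpha(s)=-\pi/2$ and let $s=s_0<s_1<\cdots$ be the successive zeros of $x$. The symbols $O$ and $o$ refer to the limit $\eta:=|\epsilon|/R\to0$. They are uniform in $p,s,R,R'$.

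\begin{prop}\label{key}
There are instants $\tau_j\in(s_{j-1},s_j)$, depending only on the solution, such that the numbers $\rho_j=\rho(\tau_j)$ and $(c,F,G)=\Lambda_p(s,R)$ satisfy
\begin{gather}
\rho_j=R'+\epsilon(c_j+o(1)),\qquad \dot x(s_{2N})=R'+\epsilon(F+o(1)),\label{e1}\\
s_{2N}-s-2\pi=\sum_{j=1}^{2N}(-1)^{j-1}T(\rho_j)+\frac\epsilon R\,(G+o(1)).\label{e2}
\end{gather}
For $0\le t\le2\pi$,
\begin{equation}\label{e3}
\alpha(s+t)=A_R(t+O(\sqrt\eta)),
\end{equation}
and $\alpha(s+\cdot)-A_R\to0$ in $L^1(0,2\pi)$. If $x$ is $2\pi$-periodic, then $s_{2N}=s+2\pi$ and
\begin{equation}\label{e4}
\sum_{j=1}^{2N}(-1)^{j-1}\rho_j=\frac\epsilon2\Bigl(\int_0^{2\pi}p\,|\sin\alpha|\,dt+O(\eta)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
\emph{Turning points.} On $[s,s+10\pi]$, system \eqref{polar} gives $\rho=R(1+O(\eta))$ and
\begin{equation}\label{rot}
\alpha(t'')-\alpha(t')\ge\frac N2(t''-t')-2\eta\int_{t'}^{t''}|p|\qquad(t'<t'').
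\end{equation}
At a zero of $x$ we have $\dot x\ne0$, so $\alpha$ crosses $\frac\pi2+\pi\Z$ only upwards. Thus $s_1,\dots,s_{2N+2}$ lie in this interval and $\alpha(s_j)=-\frac\pi2+j\pi$.

Since $p$ may be unbounded, $\dot x$ may vanish several times in $(s_{j-1},s_j)$. Let $\tau_j'\le\tau_j''$ be its first and last zeros there. At both of them $\alpha=(j-1)\pi$. By \eqref{rot} and the uniform integrability of $\mathcal P$,
\begin{equation}\label{bad}
\tau_j''-\tau_j'=o(\eta),\qquad \alpha=(j-1)\pi+O(\eta)\ \text{ on }[\tau_j',\tau_j''].
\end{equation}

\emph{An exact identity.} In the region $\dot x\neq0$ consider the $C^1$ function
\[
\Theta(x,\dot x)=\sign(\dot x)\int_0^x\frac{dz}{\sqrt{\dot x^2+2V(x)-2V(z)}}=\int_{\alpha_*}^{\alpha}m(\rho\cos\vartheta)\,d\vartheta,
\]
where $\alpha_*$ is the point of $\frac\pi2+\pi\Z$ nearest to $\alpha$. Its derivative along \eqref{aut} is $1$, and $\partial\Theta/\partial\dot x=-K/\rho$ by \eqref{K}. Therefore, along \eqref{per},
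\begin{equation}\label{Theta}
\frac{d\Theta}{dt}=1-\epsilon p\,\frac{K(\alpha,\rho)}\rho .
\end{equation}
Let $T_j=T$ for odd $j$ and $T_j=2\pi/N-T$ for even $j$. The function $\Theta$ goes from $0$ to $\frac12T_j(\rho(\tau_j'))$ on $(s_{j-1},\tau_j')$, and from $-\frac12T_j(\rho(\tau_j''))$ to $0$ on $(\tau_j'',s_j)$. By continuity there is $\tau_j\in[\tau_j',\tau_j'']$ such that $T_j(\rho(\tau_j))$ is the average of $T_j(\rho(\tau_j'))$ and $T_j(\rho(\tau_j''))$. Integrating \eqref{Theta} over these two intervals and using \eqref{bad},
\begin{equation}\label{lap}
s_j-s_{j-1}=T_j(\rho_j)+\epsilon\int_{s_{j-1}}^{s_j}p\,\frac K\rho\,dt+o(\eta).
\end{equation}

\emph{Comparison with $X_R$.} By \eqref{Theta}, $t-s_j=\Theta+O(\eta)$ on the interval around $s_j$ where $\dot x\ne0$. By Lemma~\ref{dil}, replacing $\rho(t)$ by $R$ in the second expression of $\Theta$ produces an error $O(\sqrt\eta)$. Adding up the pieces and using \eqref{bad},
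\[
t=\int_{-\pi/2}^{\alpha(s+t)}m(R\cos\vartheta)\,d\vartheta+O(\sqrt\eta)\qquad\text{for } s\le s+t\le s_{2N+2}.
\]
This proves \eqref{e3}. It also gives $\tau_j-s=t_j+O(\sqrt\eta)$ and $s_{2j}-s=2\pi j/N+O(\sqrt\eta)$ for $j\le N+1$. Since $A_R$ is increasing and $A_R(t+2\pi)=A_R(t)+2\pi N$, for $h=C\sqrt\eta$ we get
\[
\int_0^{2\pi}|\alpha(s+t)-A_R(t)|\,dt\le\int_0^{2\pi}[A_R(t+h)-A_R(t-h)]\,dt=4\pi Nh .
\]
By \eqref{meas} and the uniform continuity of $K$, the bounded function $K(\alpha,\rho)(s+\cdot)-K_R$ tends to zero in measure. Uniform integrability of $\mathcal P$ now yields \eqref{e1} from \eqref{polar}, and \eqref{e2} from the sum of the identities \eqref{lap}.

\emph{Periodic solutions.} If $x$ is $2\pi$-periodic, then $s+2\pi=s_{2j}$ for some $j$, and the estimate for $s_{2j}$ forces $j=N$. Taking $\tau_{2N+1}=\tau_1+2\pi$,
\[
2\sum_{j=1}^{2N}(-1)^{j-1}\rho_j=\sum_{j=1}^{2N}(-1)^{j-1}(\rho_j-\rho_{j+1})=\epsilon\sum_{j=1}^{2N}(-1)^{j-1}\int_{\tau_j}^{\tau_{j+1}}p\sin\alpha\,dt .
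\]
On $(\tau_j'',\tau_{j+1}')$ the sign of $\sin\alpha$ is $(-1)^{j-1}$, and elsewhere $\sin\alpha=O(\eta)$. This proves \eqref{e4}.
\end{proof}

\section{Resonance}\label{s5}

The variation of $\rho$ over a period is at most $|\epsilon|\|p\|_1$. Hence the solutions of \eqref{per} are global, and the Poincar\'e map is an orientation preserving homeomorphism of $\mathcal J\times\R\cong\R^2$. If such a homeomorphism has no fixed points, each of its orbits leaves every compact set for good, in both directions. This consequence of Brouwer's theory is the refined form of Massera's theorem, see \cite{Massera,O19}. Thus \eqref{per} is resonant if and only if it has no $2\pi$-periodic solutions.

Accordingly, $p$ fails to be stably resonant exactly when there are $p_n\to p$ in $L^1(\T)$, $0\ne\epsilon_n\to0$ and $2\pi$-periodic functions $x_n$ with
\begin{equation}\label{seq}
\ddot x_n+V'(x_n)=\epsilon_np_n(t).
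\end{equation}

Suppose that the energies of $x_n$ are bounded along a subsequence. Let $\bar x_n$ be the solution of \eqref{aut} with the same initial condition as $x_n$. We may assume that $x_n$ and $\bar x_n$ converge uniformly to a solution $\bar x$ of \eqref{aut}. The periodic function $y_n=(x_n-\bar x_n)/\epsilon_n$ solves $\ddot y+a_n(t)y=p_n$ with zero initial data, where $a_n\to V''(\bar x)$ uniformly. In the limit we obtain a periodic solution of $\ddot y+V''(\bar x)y=p$. By the Fredholm alternative, $\Phi_p$ has a zero.

So, if $\Phi_p$ has no zeros, the energies in \eqref{seq} tend to infinity. Then $x_n$ has a zero $s$ with velocity $R'\to\infty$, and Proposition~\ref{key} applies with $\mathcal P=\{p,p_1,p_2,\dots\}$.

\subsection{Proof of Theorem~\ref{A}}

\emph{Necessity.} Let $\bar x=\varphi(\cdot+\theta,r)$ and $Ly=\ddot y+V''(\bar x)y$, acting on $W^{2,1}(\T)$. The kernel of $L$ is spanned by the translates by $\theta$ of $\re\psi$ and $\im\psi$, and the range of $L$ is its annihilator. By duality,
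\[
\operatorname{dist}_{L^1}(p,\operatorname{Range}L)=\sup\Bigl\{\int_0^{2\pi}p\,y\,dt:\ Ly=0,\ \|y\|_\infty\le1\Bigr\}.
\]
As $\re\psi$ is even and $\im\psi$ is odd, the norm of a linear combination of them is at least the norm of either term. The distance is therefore at most $2\pi$ times the expression in \eqref{nc}.

If \eqref{nc} fails, for each $\delta>0$ there are $\bar x$ and $y$ with $\|Ly-p\|_1<\delta$. The periodic function $\bar x+\epsilon y$ solves $\ddot x+V'(x)=\epsilon q_\epsilon$, where $q_\epsilon\to Ly$ in $L^1$ as $\epsilon\to0$. Hence $p$ is not stably resonant.

\emph{Sufficiency.} Assume \eqref{nc} and \eqref{seq}. We omit the index $n$ except in $p_n$. We claim that there is $\xi=R'+O(|\epsilon|)$ such that
\begin{equation}\label{mvt}
\sum_{j=1}^{2N}(-1)^{j-1}T(\rho_j)=T'(\xi)\sum_{j=1}^{2N}(-1)^{j-1}\rho_j+o(|\epsilon|/\xi).
\end{equation}
For $N=1$ this is the mean value theorem, with no error term. Under \eqref{Z}, take an interval $I=[R'-C|\epsilon|,R'+C|\epsilon|]$ containing all the $\rho_j$, and let $E$ be the difference between $T$ and its chord over $I$. Let $|E|$ attain its maximum at $\rho$, and let $h$ be the distance from $\rho$ to the nearer end of $I$. Then
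\[
\max_I|E|\le|E(\rho+h)+E(\rho-h)-2E(\rho)|=o(|\epsilon|/R').
\]
The slope of the chord is $T'(\xi)$ for some $\xi\in I$, and \eqref{mvt} follows.

Now use Proposition~\ref{key} with $R=\xi$. From \eqref{e1} we get $F=o(1)$. From \eqref{e2}, \eqref{e4} and \eqref{mvt},
\[
\beta(\xi)\Bigl(\int_0^{2\pi}p_n|\sin\alpha|\,dt+O(\eta)\Bigr)+G=o(1).
\]
Since $w_\xi=\beta(\xi)|\sin A_\xi|+K_\xi$, this reads
\begin{equation}\label{main}
\int_0^{2\pi}p_n(s+t)w_\xi(t)\,dt=\beta(\xi)\Bigl(\int_0^{2\pi}p_n(s+t)\bigl(|\sin A_\xi(t)|-|\sin\alpha(s+t)|\bigr)dt+O(\eta)\Bigr)+o(1).
\end{equation}
The right-hand side is $o(1+|\beta(\xi)|)=o(\|w_\xi\|_\infty)$. Together with $F=o(1)$, $p_n\to p$ and Lemma~\ref{psi}, this shows that both quotients in \eqref{nc} tend to zero at the corresponding points $(\theta,r)$. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{B}}

In case $(b)$, identity \eqref{k} shows that $k$ is bounded above, or bounded below, or bounded on a half-line. Being odd, $k$ is bounded. So $\beta$ is bounded, and Lemma~\ref{dil} gives $|\beta(\rho+h)-\beta(\rho)|\le C\sqrt{h/\rho}$ for $0<h\le\rho$. Since $T'=2\beta/\rho$, condition \eqref{Z} holds. By Lemmas~\ref{psi} and~\ref{mlow}, $\psi$ is bounded and \eqref{nc} holds. Theorem~\ref{A} applies.

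In case $(a)$ we use $|x|\le2|u|/N$, and the same argument gives $|k(u)|\le C(1+|u|)^{1/2}$. By Lemma~\ref{dil}, for $\rho\ge\frac12$ and $0<h\le\rho$,
\[
|\beta(\rho+h)-\beta(\rho)|\le C\sqrt h,\qquad |T(\rho+h)-T(\rho)|\le C\sqrt{h/\rho}.
\]
The second inequality provides a point of $[\rho,\rho+h]$ where $|\beta|\le C\sqrt{\rho/h}$. Taking $h=\sqrt\rho$ we obtain $|\beta(\rho)|\le C\rho^{1/4}$ for $\rho\ge1$. These estimates imply \eqref{Z}. Moreover
\[
V'(x)^2=2\int_0^xV''V'\le C(1+|u|)^{1/2}u^2,\qquad\text{so}\qquad 1/m(u)\le C(1+|u|)^{1/4}.
\]

Suppose that \eqref{seq} holds with $p_n=p$. As before, $F=o(1)$ and \eqref{main} holds. Now $\dot A_\xi\le C\xi^{1/4}$, and \eqref{e3} gives $|\alpha(s+t)-A_\xi(t)|\le C\xi^{1/4}\sqrt\eta$. The right-hand side of \eqref{main} is therefore
\[
O(\xi^{1/2}\sqrt\eta)+o(1)=O(\sqrt{|\epsilon|})+o(1).
\]
By Lemmas~\ref{psi} and~\ref{mlow}, $\Phi_p$ tends to zero at the corresponding points, contrary to \eqref{rc}.\qed

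\subsection{Proof of Theorem~\ref{D}}

To a solution as in Section~\ref{s4} we attach the vector
\[
\widetilde\Lambda=\Bigl(\Bigl(\frac{\rho_j-R}\epsilon\Bigr)_{j=1}^{2N},\ \frac{\dot x(s_{2N})-R'}\epsilon,\ \frac R\epsilon\Bigl[s_{2N}-s-2\pi-\sum_{j=1}^{2N}(-1)^{j-1}T(\rho_j)\Bigr]\Bigr).
\]
By Proposition~\ref{key}, the solution is $2\pi$-periodic if and only if $\widetilde\Lambda\in\Sigma_{\epsilon,R}$, and
\begin{equation}\label{tilde}
\widetilde\Lambda=\Lambda_p(s,R)+\frac{R'-R}\epsilon\,\mathbf 1+o(1),\qquad \mathbf 1=(1,\dots,1,0,0).
\end{equation}
Taking $R=R'$, we see that the conditions of the theorem exclude \eqref{seq}. They are thus sufficient.

If $\Phi_p$ has a zero, then $p$ is not stably resonant by Theorem~\ref{A}. Suppose next that the lower limit vanishes. The functions $\Lambda_p(\cdot,\rho)$ are periodic and equicontinuous, so there are a fixed $s$ and sequences $R_n\to\infty$, $\epsilon_n\to0$, $\Lambda^n\in\Sigma_{\epsilon_n,R_n}$ with $\Lambda^n-\Lambda_p(s,R_n)\to0$. Pass to the subsequence of Lemma~\ref{lim}.

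The linear map $(\gamma,q)\mapsto\gamma\mathbf 1+\Lambda_q^*(s)$ sends $\R\times C^\infty(\T)$ onto $\R^{2N+2}$. Indeed, the functionals $c_{j+1}-c_j$ $(1\le j<2N)$, $F$ and $G$ are represented by the restrictions of $v$ to $(t_j,t_{j+1})$, by $v$ and by $K_*$. These functions are linearly independent by Lemma~\ref{lim}. Let $\lambda\mapsto(\gamma_\lambda,q_\lambda)$ be a linear right inverse.

Choose continuous functions $p_n\to p$ in $L^1$ with $|\epsilon_n|\|p_n\|_\infty/R_n\to0$. For $|\lambda|\le\delta$ consider the solution with forcing $\epsilon_n(p_n+q_\lambda)$ and initial data $x(s)=0$, $\dot x(s)=R_n+\epsilon_n\gamma_\lambda$. For large $n$ we have $\dot\alpha>0$ up to the time $s_{2N}$, so $\widetilde\Lambda$ is continuous in $\lambda$. By \eqref{tilde},
\[
\widetilde\Lambda=\Lambda^n+\lambda+o(1)\qquad\text{uniformly in }|\lambda|\le\delta .
\]
Brouwer's fixed point theorem gives $\lambda$ with $\widetilde\Lambda=\Lambda^n$, that is, a periodic solution. Since $\delta$ is arbitrary, $p$ is not stably resonant.\qed

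\section{Failure of the resonance condition}\label{s6}

\subsection{Proof of Proposition~\ref{necZ}}

By Lemma~\ref{psi}, $|T'(\rho)|\le C/\rho$. Since \eqref{Z} fails and $T$ is $C^1$, there are $R_n\to\infty$ and $h_n\to0^+$ such that
\[
\frac{R_n}{h_n}\bigl[T(R_n+h_n)+T(R_n-h_n)-2T(R_n)\bigr]\to\kappa\ne0,\qquad \beta(R_n)\to\beta_* .
\]
Pass to the subsequence of Lemma~\ref{lim}. Below, $c_j,F,G$ are the components of $\Lambda^*$.

\emph{The forcing.} As $\psi$ is bounded, \eqref{rc} is an open condition in $L^1$. So it holds for a trigonometric polynomial $p_0$ whose $N$-th harmonic is not zero. The function $v$ has mean value zero, and its $N$-th harmonic is not zero because $v(t)\sin N(t-t_1)<0$ almost everywhere. Thus the function $F(s)$ of $p_0$ is a nontrivial trigonometric polynomial of mean value zero, and it changes sign at an isolated zero $s_*$. By \eqref{rc} and Lemma~\ref{psi}, the function
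\[
W(s)=\int_0^{2\pi}p_0(s+t)\bigl(\beta_*|v(t)|+K_*(t)\bigr)dt
\]
does not vanish at $s_*$. Choose $l\in\{1,2\}$ so that $(-1)^{l-1}\kappa W(s_*)<0$. Take $\chi\in C^\infty(\T)$ supported in $(t_{l-1},t_{l+1})$, with
\[
\int_{t_{l-1}}^{t_l}\chi v=1=-\int_{t_l}^{t_{l+1}}\chi v ,
\]
and define
\[
p_1(s_*+t)=\chi(t)-\chi(t-2\pi/N),\qquad p=p_0+Mp_1,
\]
where $M$ is a large constant. The function $p_1$ is orthogonal to all $2\pi/N$-periodic functions. Hence $p$ and $p_0$ have the same $\Phi$, $F$, $G$ and $W$, and in particular $p$ satisfies \eqref{rc}. On the other hand, since $N\geq 2$, the numbers $c_j$ of $p_1$ at $s_*$ are $\gamma+\delta_{j,l}-\delta_{j,l+2}$ for some constant $\gamma$.

\emph{The periodic solution.} Let $I$ be a compact interval around $s_*$, small depending on $M$. For $s\in I$ and $0<\epsilon\le h_n/M$ consider the solution with $x(s)=0$, $\dot x(s)=R'=R_n-\epsilon M\gamma$. The functions
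\[
F_n(s,\epsilon)=\frac{\dot x(s_{2N})-R'}\epsilon,\qquad E_n(s,\epsilon)=\frac{R_n}\epsilon(s_{2N}-s-2\pi)
\]
are continuous. By \eqref{e1}, $F_n\to F$ uniformly, so $F_n$ has opposite signs at the two ends of $I$ for large $n$.

For $\epsilon=h_n/M$, formula \eqref{e1} gives
\[
\bigl|\rho_j-R_n-h_n(\delta_{j,l}-\delta_{j,l+2})\bigr|\le(\|p_0\|_1+1)\,\epsilon
\]
if $I$ is small and $n$ is large. By \eqref{e2} and the bound on $T'$, we get $|E_n-(-1)^{l-1}M\kappa|\le C$ for large $n$, with $C$ independent of $M$. We fix $M>C/|\kappa|$. Then the sign of $E_n$ is opposite to that of $W(s_*)$.

For $\epsilon=\epsilon_n'$ sufficiently small in terms of $n$, we can linearize $T$ at $R_n$ in \eqref{e2}. Since
\[
2\sum_{j=1}^{2N}(-1)^{j-1}c_j=\int_0^{2\pi}p(s+t)|v(t)|\,dt-F(s),
\]
this gives $E_n=W(s)-\beta_*F(s)+o(1)$. Here $E_n$ has the sign of $W(s_*)$.

By the Poincar\'e--Miranda theorem, $F_n$ and $E_n$ have a common zero in $I\times[\epsilon_n',h_n/M]$. It corresponds to a $2\pi$-periodic solution.\qed

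\subsection{Proof of Theorem~\ref{C}$(a)$}

Both examples are made of narrow bumps. Given $\sigma\in C_c^\infty(0,1)$ and $0<\ell\le1$, let $\sigma_\ell$ be the odd function equal to $\sigma((u-1)/\ell)$ for $u>0$. Put
\[
B_\ell(\rho)=\int_0^{\pi/2}\sigma_\ell(\rho\cos\vartheta)\,d\vartheta,\qquad b(z)=\int_0^\infty\frac{\sigma(z-y)}{\sqrt{2y}}\,dy .
\]
Writing $\rho=1+\ell z$, we have $B_\ell=0$ for $z\le0$ and
\[
B_\ell(\rho)=\sqrt\ell\int_0^\infty\frac{\sigma(z-y)\,dy}{\sqrt{y\,(2+\ell(2z-y))}}.
\]
It follows that $\ell^{-1/2}B_\ell(1+\ell z)\to b(z)$ in $C^1_{\rm loc}$ as $\ell\to0$. Also, for $z\ge0$,
\begin{equation}\label{bump}
\int_0^{\pi/2}|\sigma_\ell(\rho\cos\vartheta)|\,d\vartheta\le C\sqrt\ell,\qquad |\rho B_\ell'(\rho)|\le\frac{C}{\sqrt\ell\,(1+z)} .
\end{equation}
For $z\le2$ the last bound follows from the preceding formula. For $z\ge2$ we differentiate $\int_1^{1+\ell}\sigma_\ell(u)(\rho^2-u^2)^{-1/2}du$, which gives $|\rho B_\ell'|\le C\ell^{-1/2}z^{-3/2}\rho^{1/2}$, and use $\rho\le1+z$.

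Take $\sigma\ge0$ not identically zero, $R_1\ge4$, $R_{n+1}\ge4R_n$, $\ell_n=1/(nR_n)$ and
\[
m(u)=\frac1N+\delta\sum_{n\ge1}\sqrt{\ell_n}\,\sigma_{\ell_n}(u/R_n),
\]
with $\delta>0$ small. By \eqref{bump}, the $n$-th term contributes at most $C\delta/(1+n(\rho-R_n))$ to $\beta(\rho)$ when $\rho\ge R_n$, and nothing when $\rho<R_n$. For $\rho\ge R_n-1$ the terms of index less than $n$ contribute $O(\delta n/R_n)$ altogether. So $\beta=O(\delta)$, and Lemma~\ref{psi} gives
\[
\psi(t,r)=\cos Nt+\frac iN\sin Nt+O(\delta)
\]
uniformly. Hence $\psi$ is bounded and $\cos Nt$ satisfies \eqref{rc}. However, for $h=1/n$,
\[
\frac{R_n}h\bigl[T(R_n+h)+T(R_n-h)-2T(R_n)\bigr]\to2\delta b(1)>0 .
\]
Thus \eqref{Z} fails and Proposition~\ref{necZ} applies.

By \eqref{k}, $V''=N^2$ outside the bumps and $|V''|\le C\sqrt{nR_n}$ on the $n$-th one, where $|x|\ge R_n/(2N)$. It remains to choose $R_n$ so large that $\omega\ge n$ on $[R_n/(2N),\infty)$.\qed

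\subsection{Proof of Theorem~\ref{C}$(b)$}

Now $N=1$, $p=\cos t$ and $m=1+S$, with $S$ smooth, odd and $|S|\le\frac12$. The idea is to place a bump at an amplitude where the coefficient of $\beta$ in $\Phi_p$ vanishes. A term of second order in $\epsilon$ then becomes as important as $\Phi_p$.

Let $D(\alpha,\rho)=\int_0^\alpha S(\rho\cos\vartheta)d\vartheta$. Along $\varphi$ we have $t=\alpha+D$, and $D$ is unchanged by $\alpha\mapsto\pi-\alpha$. Integrating by parts,
\begin{align*}
H(\rho)&:=\int_0^{2\pi}\varphi\cos t\,dt=2\rho\int_0^\pi\cos D\,\cos^2\alpha\,d\alpha,\\
f(\rho)&:=\int_0^{2\pi}|\sin\alpha|\cos t\,dt=-2\int_0^\pi\sin D\,\cos^2\alpha\,d\alpha .
\end{align*}
By Lemma~\ref{psi}, $H'=\beta f+g$ with $g(\rho)=\int_0^{2\pi}K(\alpha,\rho)\cos t\,dt$, and
\[
2\pi\Phi_p=\frac{H'(\rho)}{m(\rho)}\cos\theta+i\,m(\rho)\frac{H(\rho)}\rho\sin\theta .
\]
So \eqref{rc} holds as soon as $\inf H'>0$.

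\medskip\noindent\emph{Step 1: a background potential.} Let $S$ be supported in $[-\frac34,\frac34]$. The solution of \eqref{per} with a turning point $u=\rho_1$ at time $\tau$ has its next turning point $u=-\rho_2$ at some time $\pi+\tau'$. Both $\tau'$ and $\Gamma=(\rho_2-\rho_1)/\epsilon$ are smooth functions of $(\tau,\rho_1,\epsilon)$ near $(0,1,0)$. At this point define
\[
\nu=\partial_\epsilon\tau',\qquad \mu=\partial_\tau\Gamma,\qquad Q=\partial_\epsilon\Gamma-\mu\nu/2 .
\]
By \eqref{polar}, $\Gamma(\tau,1,0)=\frac12(H(1)\sin\tau-f(1)\cos\tau)$, so $\mu=H(1)/2$. If $f(1)=0$, then \eqref{Theta} gives $\nu=g(1)/2=H'(1)/2$, and
\begin{equation}\label{stroke}
\rho_2-\rho_1=\epsilon\bigl[\mu(\tau+\nu\epsilon/2)+Q\epsilon+O(\tau^2+\epsilon^2+|\rho_1-1|)\bigr].
\end{equation}

We look for $S$ with $f(1)=0$ and $Q\ne0$. Follow the solution with $\rho_1=1$ and $\tau=-\nu\epsilon/2$, for which $\tau'=-\tau+O(\epsilon^2)$. The quantity $J=u\cos t-\dot x\sin t+\frac\epsilon2\sin^2t$ satisfies $\dot J=-\frac Sm(\dot x\cos t+u\sin t)$. Its increment between the two turning points is $\rho_2-1+O(\epsilon^3)$. Therefore
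\begin{equation}\label{J}
-\int_\tau^{\pi+\tau'}\frac{S(u)}{m(u)}(\dot x\cos t+u\sin t)\,dt=-\tfrac12f(1)\epsilon+Q\epsilon^2+O(\epsilon^3).
\end{equation}
For $S=0$ we have $\nu=\pi/2$, and the solution is
\[
u=(1+O(\epsilon^2))\cos t+\tfrac\epsilon2(t-\tfrac\pi2)\sin t+C_\epsilon\sin t,\qquad C_\epsilon=O(\epsilon^2).
\]
Along it $\dot x\cos t+u\sin t=\epsilon\Omega(t)+C_\epsilon$, where $\Omega(t)=\frac12(t-\frac\pi2+\sin t\cos t)$.

Take $S=\delta\zeta$ and compare the coefficients of $\delta\epsilon$ and $\delta\epsilon^2$ in \eqref{J}. The constant $C_\epsilon$ does not contribute, because $\zeta$ is odd. After an integration by parts,
\begin{align*}
f(1)&=2\delta\int_0^\pi\zeta(\cos t)\,\Omega(t)\,dt+O(\delta^2),\\
Q&=-\frac\delta2\int_0^\pi\zeta(\cos t)\bigl[\Omega(t)+(t-\tfrac\pi2)\cos^2t\bigr]dt+O(\delta^2).
\end{align*}
The functions $\Omega$ and $(t-\frac\pi2)\cos^2t$ are analytic, odd about $\pi/2$ and not proportional. So there are smooth odd functions $\zeta_0,\zeta_1$, supported in $\frac14<|u|<\frac34$, such that the first integral vanishes for $\zeta_0$ but not for $\zeta_1$, and the second does not vanish for $\zeta_0$.

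Put $S^\lambda=\delta(\zeta_0+\lambda\zeta_1)$ and fix $\delta$ small. The implicit function theorem gives $\lambda_0=O(\delta)$ at which $f(1)=0$, $\partial_\lambda f(1)\ne0$ and $Q\ne0$. Since $H'=\pi+O(\delta)$ uniformly, we also have $\inf H'>3$. Denote the constants of $S^{\lambda_0}$ by $\nu_0,\mu_0,Q_0$.

\medskip\noindent\emph{Step 2: the effect of a bump.} Let $\bar S$ be any function as in Step 1 with $\bar f(1)=0$, and let $\nu,\mu,Q$ be its constants. Bars will denote the functions associated with $\bar S$. Let $S=\bar S+\sigma_\ell$ with $|\sigma|\le\frac12$. We claim that, as $\ell\to0$,
\begin{equation}\label{Hp}
H'(\rho)=\bar H'(\rho)-2\mu\,b(z)b'(z)+o(1)\qquad\text{uniformly in }\rho=1+\ell z\ge1 .
\end{equation}
By \eqref{bump}, $f-\bar f=O(\sqrt\ell)$ and $g-\bar g\to0$ uniformly, and $\bar\beta$ is bounded. Also $|\bar f(\rho)|\le C\ell z$, so $\rho B_\ell'\bar f=O(\sqrt\ell)$. Hence
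\[
H'-\bar H'=\rho B_\ell'\,(f-\bar f)+o(1).
\]
The product on the right is $O(1/(1+z))$, and so is $bb'$. For bounded $z$ we have $D-\bar D=B_\ell(\rho)$ except within $O(\sqrt\ell)$ of $\alpha=0,\pi$. Therefore $f-\bar f=-\sqrt\ell\,(\bar H(1)b(z)+o(1))$, and \eqref{Hp} follows.

Next put $\eta=\sqrt\ell$ and $\epsilon=\eta e$, with $e$ fixed, and fix $z_*>0$. Consider the solution with a turning point $u=\rho_1=1+\ell z_*$ at $t=0$. Let its next turning point be $u=-\rho_2$, at time $\pi+\tau^*$. We claim that
\begin{equation}\label{Y}
\tau^*/\eta\to Y(e):=b(z_*)+\nu e-b\bigl(z_*+\mu e\,(b(z_*)+\nu e/2)+Qe^2\bigr).
\end{equation}
While $|u|\le1$, the pair $(u,\dot x)$ coincides with a solution for $\bar S$. By \eqref{polar}, $\rho=1+O(\eta)$ throughout. On a piece of either solution with $|u|\ge1$ and $\rho=1+O(\ell)$, the elapsed time is $O(\eta)$ and $x$ varies by $O(\ell)$. Since $d(\rho^2/2)=\epsilon\cos t\,dx$, the variation of $\rho$ there is $O(\eta^3)$.

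Thus the solution for $\bar S$ has its first turning point at amplitude $\rho_1+O(\eta^3)$, at some time $\tau$. Apply \eqref{Theta} to both solutions from the turning point to $u=1$, where the two values of $\Theta$ agree. This gives
\[
\tau=\tfrac12T(\rho_1)-\tfrac12\bar T(\rho_1)+O(\eta^2)=\eta b(z_*)+o(\eta).
\]
By \eqref{stroke} and the preceding remark applied at the second turning point, $\rho_2=1+\ell z_2$, where $z_2$ tends to the argument of the last $b$ in \eqref{Y}. Finally, \eqref{Theta} over $[0,\pi+\tau^*]$ gives
\[
\tau^*=\tfrac12T(\rho_1)-\tfrac12T(\rho_2)+\epsilon\bigl(\tfrac12\bar g(1)+o(1)\bigr).
\]
As $T=\bar T+2B_\ell$ and $\bar g(1)=2\nu$, this proves \eqref{Y}.

The time $\tau^*$ is continuous in $e$. If it vanishes, then $\dot x(0)=\dot x(\pi)=0$, and the solution is even and $2\pi$-periodic. Consequently, if $Y$ has opposite signs at the ends of an interval $[e_1,e_2]$ not containing $0$, then for every small $\ell$ there is a periodic solution with $e\in[e_1,e_2]$.

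\medskip\noindent\emph{Step 3: the shape of the bump.} Take $0\le\sigma\le\frac12$, nondecreasing on $(0,\frac12]$, with $\sigma(\frac14)=\frac14$, and rising from $\frac14$ to $\frac12$ on a very short interval ending at $\frac12$. Then $b(\frac12)b'(\frac12)$ is as large as we wish. After multiplying $\sigma$ by a factor in $(0,1)$, we may assume that $\max bb'=\nu_0/\mu_0$. Let the maximum be attained at $z_*>0$.

At $z_*$ we have $\nu_0=\mu_0bb'$, $b'^2+bb''=0$ and $b'\neq0$. With the constants $\nu_0,\mu_0,Q_0$, Taylor's formula gives
\[
Y(e)=(\nu_0-\mu_0bb')e-\bigl[Q_0b'+\tfrac12\mu_0^2\,b\,(b'^2+bb'')\bigr]e^2+O(e^3)=-Q_0b'(z_*)e^2+O(e^3).
\]
So $Y(e_0)Y(-e_0)>0$ for some small $e_0>0$. Now multiply $\sigma$ by a factor slightly less than $1$. The last inequality persists, while
\[
Y(0)=0,\qquad Y'(0)=\nu_0-\mu_0\max bb'>0 .
\]
Hence $Y$ has opposite signs at the ends of an interval $[e_1,e_2]$ not containing $0$. We keep $\sigma$, $z_*$ and this interval from now on, and put $c_*=\min\{1,\nu_0-\mu_0\max bb'\}$.

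\medskip\noindent\emph{Step 4: infinitely many bumps.} We construct odd functions $S_n\in C_c^\infty(\R)$ with $|S_n|\le\frac12$ and $H'\ge c_*$, starting from $S_0=0$. Given $S_{n-1}$, consider
\[
\bar S(u)=S_{n-1}(Ru)+S^\lambda(u).
\]
The first term is supported in an interval of length $O(1/R)$ around the origin. As $R\to\infty$, its effect on $f$ and $H'$ tends to zero uniformly in $\rho\ge\frac14$. Its effect on $\nu,\mu,Q$ also tends to zero. Indeed, the passage through that interval is governed by
\[
\frac{dt}{du}=-\frac{m(u)}{\sqrt{\rho^2-u^2}},\qquad \frac{d\rho}{du}=\frac{\epsilon\, m(u)\cos t}\rho ,
\]
and the passage map tends to the identity together with its derivatives in $(t,\rho,\epsilon)$.

For large $R$ we can therefore choose $\lambda$ near $\lambda_0$ so that $\bar f(1)=0$, the constants $\nu,\mu,Q$ are as close as we wish to $\nu_0,\mu_0,Q_0$, and $\bar H'>3$ for $\rho\ge\frac14$. For $\rho\le\frac14$ we have $\bar H'\ge c_*$ by induction and scaling. By Steps 2 and 3, for small $\ell$ the function $\bar S+\sigma_\ell$ still satisfies $H'\ge c_*$, and its equation has a periodic solution with $\epsilon=\sqrt\ell\,e$, $e\in[e_1,e_2]$.

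Define $S_n(u)=(\bar S+\sigma_\ell)(u/R)$. This scaling multiplies $x$ and $\epsilon$ by $R$ and preserves the range of $H'$. Choosing $\ell$ after $R$, we obtain a periodic solution for some $\epsilon_n$ with $0<|\epsilon_n|<1/n$. We have $S_n=S_{n-1}$ on $|u|\le R/4$, and we take $R\ge n$ so large that the earlier periodic solutions lie in this region.

The sequence $S_n$ is eventually constant on each compact set. Its limit defines a smooth isochronous potential on $\R$. Since $H(\rho)$ depends only on the values of $S$ in $[-\rho,\rho]$, we have $H'\ge c_*$, and \eqref{rc} holds. Equation \eqref{per} has a $2\pi$-periodic solution for every $\epsilon_n$.\qed

\begin{thebibliography}{99}

\bibitem{AO} J.M.~Alonso and R.~Ortega, \emph{Roots of unity and unbounded motions of an asymmetric oscillator}, J. Differential Equations 143 (1998) 201--220.

\bibitem{BFS} D.~Bonheure, C.~Fabry and D.~Smets, \emph{Periodic solutions of forced isochronous oscillators at resonance}, Discrete Contin. Dyn. Syst. 8 (2002) 907--930.

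\bibitem{Dancer} E.N.~Dancer, \emph{Boundary value problems for weakly nonlinear ordinary differential equations}, Bull. Aust. Math. Soc. 15 (1976) 321--328.

\bibitem{LL} Y.~Liang and X.~Li, \emph{Bounded and unbounded solutions of asymmetric oscillations in the completely degenerate resonant case}, arXiv:2611.35778 (2026).

\bibitem{Liu} B.~Liu, \emph{Boundedness in asymmetric oscillators}, J. Math. Anal. Appl. 231 (1999) 355--373.

\bibitem{Massera} J.~Massera, \emph{The existence of periodic solutions of systems of differential equations}, Duke Math. J. 17 (1950) 457--475.

\bibitem{O02} R.~Ortega, \emph{Periodic perturbations of an isochronous center}, Qual. Theory Dyn. Syst. 3 (2002) 83--91.

\bibitem{O19} R.~Ortega, \emph{Periodic differential equations in the plane: a topological perspective}, De Gruyter, Berlin (2019).

\bibitem{ORb} R.~Ortega and D.~Rojas, \emph{A proof of Bertrand's theorem using the theory of isochronous potentials}, arXiv:1801.03081 (2018).

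\bibitem{OR} R.~Ortega and D.~Rojas, \emph{Periodic oscillators, isochronous centers and resonance}, Nonlinearity 32 (2019) 800--832. Comments on proofs refer to arXiv:1804.03127.

\bibitem{Rojas} D.~Rojas, \emph{Resonance of bounded isochronous oscillators}, Nonlinear Anal. 192 (2020), arXiv:1906.11074.

\bibitem{Urabe} M.~Urabe, \emph{The potential force yielding a periodic motion whose period is an arbitrary continuous function of the amplitude of the velocity}, Arch. Rational Mech. Anal. 11 (1962) 27--33.

\bibitem{Zyg} A.~Zygmund, \emph{Smooth functions}, Duke Math. J. 12 (1945) 47--76.

\end{thebibliography}
\end{document}
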